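\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\p}{\partial}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wsc}{\overset{\ast}{\rightharpoonup}}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a Bernstein theorem]{A short proof of the half-space anisotropic Bernstein theorem in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang, Wei, Xia and Zhang (arXiv:2609.12630) recently showed that anisotropic minimal graphs over $\R^3_+$ with free boundary are flat. We give a short proof, which needs no gradient estimate, no solution of a boundary value problem and no removable singularity theorem. Its main observation is that, for a minimizer which is monotone in the vertical direction, a point lying vertically between two regular points is regular. The argument applies to all monotone minimizers in $\R^4_+$ or $\R^4$, so it also gives Simon's theorem on entire graphs over $\R^3$.

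\medskip
\noindent{\bf MSC 2020:} 53A10, 35J93, 49Q20\\
{\bf Keywords:} Bernstein theorem, anisotropic perimeter, free boundary, monotone minimizer
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a smooth, uniformly elliptic integrand $F$ on $\R^{n+1}$. This means that $F$ is positively one-homogeneous, and that away from the origin it is smooth and positive and $F^2$ has positive definite Hessian. No symmetry of $F$ is assumed. The anisotropic area of the graph of a function $u$ is $\int f(Du)\rd x$, where
\[
f(y)=F(-y,1),\qquad y\in\R^n.
\]
Its critical points over $\R^n_+=\{x_1>0\}$, with unconstrained boundary values, solve the \emph{anisotropic minimal surface equation}
\begin{equation}\label{eq:AMSE}
{\rm div}\bigl(Df(Du)\bigr)=0\quad\text{in }\R^n_+
\end{equation}
with the \emph{anisotropic free boundary condition}
\begin{equation}\label{eq:FB}
\ip{Df(Du)}{e_1}=0\quad\text{on }\p\R^n_+.
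\end{equation}

Solutions of the same equation on the whole of $\R^n$ are affine if $n=2$, by Jenkins \cite{Jen61}, and if $n=3$, by Simon \cite{Sim77}. Mooney and Yang \cite{MY24} found counterexamples for $n\ge4$. The half-space problem was taken up by Wang, Wei, Xia and Zhang. In \cite{WWXZ26a} they proved a gradient estimate and a Liouville theorem, and noted that the examples of \cite{MY24} satisfy \eqref{eq:FB}. In \cite[Theorem 1.3]{WWXZ26b} they settled the last open dimension, $n=3$. Our purpose is to give a simpler proof of that result.

\begin{theorem}\label{thm:main}
Let $F$ be a smooth, uniformly elliptic integrand on $\R^4$. Every solution $u\in C^2(\R^3_+)\cap C^1(\overline{\R^3_+})$ of \eqref{eq:AMSE}--\eqref{eq:FB} is affine.
\end{theorem}

The subgraph of $u$ minimizes the anisotropic perimeter, so Theorem \ref{thm:main} is a special case of the next statement. The terminology is fixed in Section \ref{sec:prelim}.

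\begin{theorem}\label{thm:sets}
Let $H=\R^4_+$ or $H=\R^4$, and let $E$ be an $F$-minimizer in $H$ with $H\cap\p^*E\neq\emptyset$. If $\ip{\nu_E}{e_4}\ge0$ almost everywhere on $H\cap\p^*E$, then, up to a null set, $E$ is the intersection of $H$ with a half-space.
\end{theorem}

The case $H=\R^4$ contains Simon's theorem, which we do not use. For the capillary integrands $F(\xi)=|\xi|-\cos\theta\,\xi_1$, Bernstein theorems were obtained by Edelen--Li--Zhu \cite{ELZ26} and Wang--Zhang \cite{WZ26}, and the formulation of Theorem \ref{thm:sets} follows \cite{ELZ26}. The capillary problem has a monotonicity formula, which is not available for general $F$.

\subsection{Idea of the proof}

The proof in \cite{WWXZ26b}, modelled on \cite{Sim77}, shows that a blow-down of the graph is regular at the origin. The regular part of the blow-down is split into components, each of which is a vertical cylinder or a graph. Most of the work goes into the graphical components. Their singularities are removed by comparison with the solution of a mixed boundary value problem. That problem is solved by regularization, using a uniform gradient estimate obtained by Moser iteration.

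We choose the vertical direction and the rescaling so that the graphical case never has to be considered. Call a set \emph{monotone} if its outer normal satisfies $\nu_4\ge0$. There are three steps.
\begin{enumerate}
\item Tilt the vertical direction, keeping it parallel to $\p H$, until $\inf\nu_4=0$. If $E$ is not flat, rescale around points where $\nu_4\to0$, at the scale on which the normal starts to vary. The limit is a non-flat monotone minimizer with a regular point at which $\nu_4=0$.
\item Near such a point the surface is a vertical cylinder, by Harnack's inequality. Most vertical lines miss the singular set, so the surface contains a whole vertical line.
\item A monotone minimizer whose surface contains a vertical line is flat. Indeed, its blow-down contains the vertical axis. The singular set is $\mcH^1$-null, so the axis has a regular point on each side of the origin. Translating these two points to the origin traps the blow-down between two sets with the same tangent half-space. Hence the origin is regular.
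\end{enumerate}
We quote only Harnack's inequality for linear equations and the general theory of $F$-minimizers from \cite{SSA77,PM15,PM17}, stated in Theorem \ref{thm:known}. Both are also used in \cite{WWXZ26b}. The existence and removability theorems of that paper are of independent interest; they are neither used nor reproved here.

Several ideas are borrowed. The use of monotone minimizing sets goes back to De Giorgi \cite{DG65}. From \cite{Sim77,WWXZ26b} we take the strong maximum principle for $\nu_4$, the remark that a vertical segment cannot lie in the singular set, and the passage from a regular blow-down to flatness. Tilting a direction of monotonicity is familiar from the sliding method, see \cite{BHM00}. Rescaling at a scale where the normal varies is a common compactness device; Chen and Lan \cite{CL26} use a version of it for integrands close to the area. We do not know of an earlier use of the trapping argument in (3) for this problem.

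\medskip
\noindent\emph{Organization.} Section \ref{sec:prelim} contains the background on $F$-minimizers. Steps (2) and (3) are carried out in Section \ref{sec:monotone}. Section \ref{sec:proof} contains step (1) and the proofs of both theorems.

\section{Preliminaries}\label{sec:prelim}

From now on $n=3$. We write $\bar D$ for the gradient in $\R^4$ and $B_r(X)$ for open balls in $\R^4$. A line is \emph{vertical} if it is parallel to $e_4$. Equalities and inclusions between sets of finite perimeter are understood up to null sets. Whenever we rotate coordinates, we rotate $F$ as well.

\subsection{The integrand}

Homogeneity and ellipticity give, for $z\ne0$,
\begin{gather}
\ip{\bar DF(z)}{z}=F(z),\qquad \ip{\bar DF(z)}{\xi}\le F(\xi)\quad\text{for all }\xi\in\R^4,\label{eq:euler}\\
\bar D^2F(z)[\xi,\xi]>0\quad\text{for all }\xi\notin\R z.\label{eq:convex}
\end{gather}

\subsection{\texorpdfstring{$F$}{F}-minimizers and their regularity}

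Let $H$ be $\R^4$ or a translate of $\R^4_+=\{x_1>0\}$. For a set $E\subset H$ of locally finite perimeter in $\R^4$, with reduced boundary $\p^*E$ and outer unit normal $\nu_E$, put
\[
\mu_E=\nu_E\,\mcH^3\llcorner(H\cap\p^*E),\qquad
M(E)={\rm spt}\,|\mu_E|=\overline{H\cap\p^*E}.
\]

\begin{definition}
The set $E$ is an \emph{$F$-minimizer in $H$} if
\[
\int_WF(\nu_E)\rd|\mu_E|\le\int_WF(\nu_G)\rd|\mu_G|
\]
whenever $W\subset\R^4$ is bounded and open, $G\subset H$ has locally finite perimeter, and $E\Delta G\subset\subset W$.
\end{definition}

A point $X\in M(E)$ is \emph{regular} if, near $X$, the set $M(E)$ is a $C^1$-hypersurface whose boundary, possibly empty, is $M(E)\cap\p H$. The regular points form a relatively open set $\mcR(E)\subset M(E)$, on which $\nu_E$ has a continuous representative. The \emph{singular set} is $\Sigma(E)=M(E)\setminus\mcR(E)$.

We consider sequences of $F$-minimizers $E_j$ in $H_j$ in the following two situations:
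\begin{equation}\label{eq:containers}
\begin{aligned}
&H_j=H=\R^4_+\text{ for all }j;\quad\text{or}\\
&H=\R^4,\text{ and each ball lies in }H_j\text{ for all large }j.
\end{aligned}
\end{equation}
By $E_j\to E$ we mean $\chi_{E_j}\to\chi_E$ in $L^1_{\rm loc}(\R^4)$.

\begin{theorem}[Schoen--Simon--Almgren, De Philippis--Maggi]\label{thm:known}
There are constants $\Lambda\ge1$ and $\varepsilon,\kappa\in(0,1)$, depending only on $F$, for which the following statements hold. In {\rm(b)--(d)}, $E$ is any $F$-minimizer in $H$.
\begin{enumerate}
\item[(a)] \emph{Compactness.} In the situations \eqref{eq:containers}, a subsequence of $E_j$ converges to an $F$-minimizer $E$ in $H$. Along it, $\mu_{E_j}\wsc\mu_E$ and $|\mu_{E_j}|\wsc|\mu_E|$ in $\R^4$. If $H=\R^4_+$, the traces of $\chi_{E_j}$ on $\p H$ converge to that of $\chi_E$ in $L^1_{\rm loc}(\p H)$.
\item[(b)] \emph{Density bounds.} $\Lambda^{-1}r^3\le|\mu_E|(B_r(X))\le\Lambda r^3$ for all $X\in M(E)$ and $r>0$.
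\item[(c)] \emph{$\varepsilon$-regularity.} Let $X\in M(E)$, with $X\in\p H$ or $B_r(X)\subset H$. If
\[
\int_{B_r(X)}|\nu_E-v|^2\rd|\mu_E|<\varepsilon r^3
\]
for some unit vector $v$, then $M(E)\cap B_{\kappa r}(X)\subset\mcR(E)$, and
\[
|\nu_E(Y)-\nu_E(Y')|\le\Lambda\bigl(|Y-Y'|/r\bigr)^{1/2}\quad\text{for }Y,Y'\in M(E)\cap B_{\kappa r}(X).
\]
\item[(d)] \emph{Partial regularity and Young's law.} We have $\mcH^1(\Sigma(E))=0$, and
\begin{equation}\label{eq:young}
\ip{\bar DF(\nu_E)}{e_1}=0\quad\text{on }\mcR(E)\cap\p H.
\end{equation}
\end{enumerate}
\end{theorem}

Part (a) is \cite[Theorem 2.9]{PM15}, applied in larger and larger balls, and (b) is in \cite[Section 2.5]{PM15}. In the interior, (c) and (d) are proved in \cite{SSA77}. On $\p H$, they are \cite[Theorem 3.1]{PM15} and \cite[Theorem 1.5]{PM17}. See also the summary in \cite[Section 1]{PM17}.

By \eqref{eq:euler} and \eqref{eq:young},
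\begin{equation}\label{eq:transversal}
\nu_E\ne\pm e_1\quad\text{on }\mcR(E)\cap\p H.
\end{equation}
Thus $M(E)$ is transversal to $\p H$ at these points. Near any regular point, $M(E)$ cuts $H$ into two pieces, and $E$ is one of them.

Since $|\nu_E-v|^2|\mu_E|=2|\mu_E|-2\ip{v}{\mu_E}$ for a unit vector $v$, the convergence in (a) implies
\begin{equation}\label{eq:excess}
|\nu_{E_j}-v|^2\,|\mu_{E_j}|\wsc|\nu_E-v|^2\,|\mu_E|.
\end{equation}
We will mostly use Theorem \ref{thm:known} through the following standard consequence.

\begin{lemma}\label{lem:convergence}
Let $E_j\to E$ be as in Theorem \ref{thm:known}{\rm(a)}, and let $Y_j\in M(E_j)$ converge to $X$. Then $X\in M(E)$. If $X\in\mcR(E)$, then $Y_j\in\mcR(E_j)$ for large $j$, and $\nu_{E_j}(Y_j)\to\nu_E(X)$.
\end{lemma}

\begin{proof}
The lower density bound passes to the limit and gives $X\in M(E)$. Assume that $X$ is regular. If $X\in H$, put $X_j=Y_j$. If $X\in\p H$, choose $X_j\in M(E_j)\cap\p H$ with $X_j\to X$. Such points exist. Otherwise, along a subsequence, the trace of $\chi_{E_j}$ would be constant on a fixed ball of $\p H$ centered at $X$. The same would then hold for $\chi_E$, contrary to transversality.

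By the continuity of $\nu_E$ at $X$, the upper density bound and \eqref{eq:excess}, there is $r>0$ such that (c) applies to $E_j$ in $B_r(X_j)$, with $v=\nu_E(X)$, for all large $j$. Hence $Y_j$ is regular for large $j$, and for $\rho<\kappa r$,
\[
\limsup_{j\to\infty}\left|\nu_{E_j}(Y_j)-\frac{\mu_{E_j}(B_\rho(X))}{|\mu_{E_j}|(B_\rho(X))}\right|\le\Lambda(2\rho/r)^{1/2}.
\]
For almost every $\rho$, the quotient converges to the average of $\nu_E$ over $M(E)\cap B_\rho(X)$. Now let $\rho\to0$.
\end{proof}

\section{Monotone minimizers and vertical lines}\label{sec:monotone}

We call $E$ \emph{monotone} if $\ip{\mu_E}{e_4}\ge0$, that is, if $\p_4\chi_E\le0$ in $H$. As $H$ is invariant under vertical translations, this is equivalent to
\begin{equation}\label{eq:monotone}
E-te_4\subset E\quad\text{for all }t>0.
\end{equation}
Monotonicity is preserved by translations, dilations and the limits in Theorem \ref{thm:known}(a).

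We call $E$ \emph{flat} if $\Sigma(E)=\emptyset$ and $\nu_E$ equals a constant $v$ on $M(E)\ne\emptyset$. In that case $\chi_E$ is a non-increasing function of $\ip{X}{v}$ on the convex set $H$, so $E$ is the intersection of $H$ with a half-space.

In the next two lemmas, $H=\R^4_+$ or $H=\R^4$.

\begin{lemma}\label{lem:line}
Let $E$ be a monotone $F$-minimizer in $H$. If the set
\[
Z=\{X\in\mcR(E):\ip{\nu_E(X)}{e_4}=0\}
\]
is non-empty, then $M(E)$ contains a vertical line.
\end{lemma}

\begin{proof}
{\bf Step 1. Near each $X\in Z$, the surface $M(E)$ is a vertical cylinder.}

After a rotation fixing $e_4$, we may assume that $\ip{\nu_E(X)}{e_3}>0$. If $X\in\p H$, then by \eqref{eq:transversal} the rotation can be chosen to fix $e_1$ too. Near $X$ we then have
\[
E=\{x_3<\psi(y)\},\qquad y=(x_1,x_2,x_4)\in U,\qquad \psi\in C^1(\overline U).
\]
Here $U$ is a ball centered at the point $y_0$ corresponding to $X$, or the half of such a ball in $\{x_1>0\}$ if $X\in\p H$. By hypothesis, $\p_4\psi\le0$ and $\p_4\psi(y_0)=0$.

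Let $g(p_1,p_2,p_4)=F(-p_1,-p_2,1,-p_4)$, so that $D^2g>0$ by \eqref{eq:convex}. Comparing $E$ with the subgraphs of $\psi+t\zeta$ gives
\[
\int_U\ip{Dg(D\psi)}{D\zeta}\rd y=0
\]
for all $\zeta\in C^1(\overline U)$ that vanish near the spherical part of $\p U$. For small $h>0$, consider
\[
w_h(y)=\frac{\psi(y)-\psi(y+he_4)}{h}\ge0
\]
on the concentric ball or half-ball $U'$ of half the radius. For the corresponding test functions on $U'$, it satisfies
\[
\int_{U'}\ip{A_hDw_h}{D\zeta}\rd y=0,\qquad
A_h(y)=\int_0^1D^2g\bigl(sD\psi(y)+(1-s)D\psi(y+he_4)\bigr)\rd s.
\]
Since $D\psi$ is bounded, the matrices $A_h$ are bounded and elliptic, uniformly in $h$. In the half-ball case, let $R$ be the reflection in $\{x_1=0\}$ and set $w_h(Ry)=w_h(y)$ and $A_h(Ry)=RA_h(y)R$. This gives a weak solution in the full ball, because $\zeta$ is unrestricted on $\{x_1=0\}$.

In both cases, Harnack's inequality for non-negative weak solutions \cite[Theorem 8.20]{GT01} yields $w_h\le Cw_h(y_0)$ in a neighborhood of $y_0$, where $C$ and the neighborhood do not depend on $h$. Letting $h\to0$, we get $\p_4\psi\equiv0$ near $y_0$.

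\smallskip
\noindent{\bf Step 2. Some vertical line lies in $Z$.}

Let $\pi:\R^4\to\R^3$ be the projection along $e_4$. By Step 1, $\pi(Z)$ contains a two-dimensional surface, whereas $\mcH^1(\pi(\Sigma(E)))=0$. So there is a vertical line $\ell$ that meets $Z$ and misses $\Sigma(E)$. The set $\ell\cap Z$ is open in $\ell$ by Step 1. It is also closed, since $Z\cup\Sigma(E)$ is closed. Therefore $\ell\subset Z$.
\end{proof}

\begin{lemma}\label{lem:trap}
Let $E$ be a monotone $F$-minimizer in $H$. If $M(E)$ contains a vertical line, then $E$ is flat.
\end{lemma}

\begin{proof}
Choose $R_j\to\infty$ such that $R_j^{-1}E$ converges to a monotone $F$-minimizer $G$ in $H$. By Lemma \ref{lem:convergence}, $M(G)$ contains the axis $\R e_4$. It suffices to prove that $0\in\mcR(G)$. Indeed, for any $X\in M(E)$, Lemma \ref{lem:convergence} applied to $R_j^{-1}X\to0$ then shows that $X$ is regular and that
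\[
\nu_E(X)=\nu_{R_j^{-1}E}(R_j^{-1}X)\to\nu_G(0),
\]
so $\nu_E\equiv\nu_G(0)$.

Since $\mcH^1(\Sigma(G))=0$, there are $t^-<0<t^+$ such that the points $P^\pm=t^\pm e_4$ belong to $\mcR(G)$. Let $\nu^\pm=\nu_G(P^\pm)$. By \eqref{eq:monotone},
\begin{equation}\label{eq:trap}
k(G-P^+)\subset kG\subset k(G-P^-)\quad\text{for all }k>0.
\end{equation}
The points $P^\pm$ are regular, and they lie on $\p H$ if $H=\R^4_+$. Hence, as $k\to\infty$,
\[
k(G-P^\pm)\to K^\pm=\{X\in H:\ip{X}{\nu^\pm}<0\},
\]
and $K^+\subset K^-$.

We claim that $\nu^+=\nu^-$. This is clear if $H=\R^4$. If $H=\R^4_+$, then the projections of $\nu^\pm$ to $\p H$ are non-zero by \eqref{eq:transversal}. They are positive multiples of each other, because $\overline{K^+}\cap\p H\subset\overline{K^-}\cap\p H$. Thus $\nu^-=\lambda\nu^++se_1$ for some $\lambda>0$ and $s\in\R$. The function
\[
t\mapsto F(\lambda\nu^++te_1)
\]
is strictly convex by \eqref{eq:convex}. By \eqref{eq:young}, both $t=0$ and $t=s$ are critical points of it. So $s=0$, and the claim follows.

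Now \eqref{eq:trap} gives $kG\to K^+$. The origin is a regular point of $K^+$. By Lemma \ref{lem:convergence}, it is a regular point of $kG$ for large $k$, and hence of $G$.
\end{proof}

\section{Proof of the Bernstein theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:sets}]
Suppose that $E$ is not flat.

\smallskip
\noindent{\bf Step 1. We choose the vertical direction.}

The set $\mcR(E)$ is non-empty by Theorem \ref{thm:known}(b) and (d). The function
\[
m(e)=\inf_{X\in\mcR(E)}\ip{\nu_E(X)}{e}
\]
is Lipschitz on the unit sphere of $e_1^\perp$, and $m(e_4)\ge0\ge m(-e_4)$. So $m$ has a zero. After a rotation fixing $e_1$, we may assume that $m(e_4)=0$. Then $E$ is still monotone, and there are $X_j\in\mcR(E)$ and a unit vector $v$ such that
\begin{equation}\label{eq:v}
\nu_E(X_j)\to v,\qquad \ip{v}{e_4}=0.
\end{equation}

\smallskip
\noindent{\bf Step 2. We choose the scale.}

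As $E$ is not flat, we can fix $\delta>0$ with $\Lambda\delta^2<\varepsilon$ such that the closed set
\[
N=\Sigma(E)\cup\{X\in\mcR(E):|\nu_E(X)-v|\ge\delta\}
\]
is non-empty. For large $j$ we have $r_j=\dist(X_j,N)>0$. Let $Y_j\in N$ realize this distance.

Pass to a subsequence along which $\dist(X_j,\p H)/r_j$ has a limit in $[0,\infty]$, the distance being $\infty$ if $H=\R^4$. If the limit is finite, let $Q_j$ be the projection of $X_j$ to $\p H$. Otherwise let $Q_j=X_j$. Put
\[
E_j=\frac{E-Q_j}{r_j},\qquad X_j'=\frac{X_j-Q_j}{r_j},\qquad Y_j'=\frac{Y_j-Q_j}{r_j}.
\]
The sets $H_j=(H-Q_j)/r_j$ are as in \eqref{eq:containers}, the sequence $X_j'$ is bounded, and $|X_j'-Y_j'|=1$. Along a further subsequence, $E_j$ converges to a monotone $F$-minimizer $E_\infty$ in $\R^4_+$ or in $\R^4$, and
\[
X_j'\to X_\infty\in M(E_\infty),\qquad Y_j'\to Y_\infty\in M(E_\infty).
\]

\smallskip
\noindent{\bf Step 3. The limit is flat, which is impossible.}

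By the choice of $r_j$, we have $|\nu_{E_j}-v|<\delta$ on $M(E_j)\cap B_1(X_j')$. So \eqref{eq:excess} and the upper density bound give
\[
\int_{B_r(X_\infty)}|\nu_{E_\infty}-v|^2\rd|\mu_{E_\infty}|\le\Lambda\delta^2r^3<\varepsilon r^3\quad\text{for all }r\in(0,1).
\]
Theorem \ref{thm:known}(c), with $r$ small, shows that $X_\infty$ is regular. By Lemma \ref{lem:convergence} and \eqref{eq:v}, the normal $\nu_{E_\infty}(X_\infty)=v$ is orthogonal to $e_4$. Lemmas \ref{lem:line} and \ref{lem:trap} now imply that $E_\infty$ is flat.

In particular, $Y_\infty$ is regular and $\nu_{E_\infty}(Y_\infty)=v$. By Lemma \ref{lem:convergence} again, $Y_j\in\mcR(E)$ for large $j$, and $\nu_E(Y_j)=\nu_{E_j}(Y_j')\to v$. This contradicts $Y_j\in N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H=\R^4_+$ and $E=\{(x,t)\in H:t<u(x)\}$. We check that $E$ is an $F$-minimizer by the usual calibration. The vector field
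\[
T(x,t)=\bar DF(-Du(x),1)
\]
belongs to $C^1(H)\cap C^0(\overline H)$ and does not depend on $t$. Its first three components are $-Df(Du)$. By \eqref{eq:AMSE} and \eqref{eq:FB}, it is divergence free in $H$ and tangent to $\p H$.

Let $G\subset H$ be a competitor with $E\Delta G\subset\subset W$. Apply the divergence theorem to $T(\cdot+se_1)$ and the compactly supported function $\chi_E-\chi_G$, and let $s\searrow0$. The terms on $\p H$ vanish in the limit, and we obtain the middle equality in
\[
\int_WF(\nu_E)\rd|\mu_E|
=\int_W\ip{T}{\nu_E}\rd|\mu_E|
=\int_W\ip{T}{\nu_G}\rd|\mu_G|
\le\int_WF(\nu_G)\rd|\mu_G|.
\]
The other two relations follow from \eqref{eq:euler}.

Thus $E$ is an $F$-minimizer, and its normal $(-Du,1)/\sqrt{1+|Du|^2}$ has positive last component. By Theorem \ref{thm:sets} this normal is constant, so $u$ is affine.
\end{proof}

\begin{remark}
The restriction on the dimension enters only through $\mcH^1(\Sigma)=0$. The same proof therefore works in $\R^{n+1}$, $n\ge2$, for any $F$ whose minimizers in $\R^{n+1}$ and in $\R^{n+1}_+$ have $\mcH^1$-null singular sets. By \cite{SSA77,PM17}, this covers every $F$ when $n=2$ as well.
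\end{remark}

\end{document}
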